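\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cc}{\mathcal{C}}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\GL}{GL}
\numberwithin{equation}{section}

\title[Pseudo-Frobenius numbers in arithmetic progression]{Pseudo-Frobenius numbers in arithmetic progression and determinantal presentations in embedding dimension four}
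\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a numerical semigroup $H$ with $n$ minimal generators, Cuong, Kien, Matsuoka and Truong conjectured that its defining ideal is generated by the maximal minors of a $2\times n$ matrix exactly when its pseudo-Frobenius numbers form an arithmetic progression of length $n-1$. We prove this for $n=4$, the first open case. Moreover, we show that for $n=4$ the set of pseudo-Frobenius numbers is never a longer progression. The proof rests on a duality for the relations of a rank one Cohen-Macaulay module with two generators, and on the fact that the gaps of $H$ come in long progressions. Finally, we use a lattice covering of $\RR^3$ to show that the latter property alone occurs with arbitrary length in bounded embedding dimension.
\end{abstract}

\maketitle

\section{Introduction}

In 1970, Herzog \cite{He} determined the equations of monomial curves in affine $3$-space: such a curve is either a complete intersection or is defined by the maximal minors of a $2\times 3$ matrix. No comparable description is available with four variables. The number of equations is then unbounded by a result of Bresinsky \cite{Br}, and so is the Cohen-Macaulay type by an example of Backelin (see \cite{FGH}). It is therefore natural to ask how the determinantal curves can be recognized from their semigroups.

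Throughout, $K$ is a field, $\NN=\{0,1,2,\dots\}$, and $H=\langle a_1,\dots,a_n\rangle$ is a numerical semigroup with minimal generators $a_1,\dots,a_n$. We grade $S=K[x_1,\dots,x_n]$ by $\deg x_i=a_i$, and write $I_H$ for the kernel of the map $x_i\mapsto t^{a_i}$ from $S$ onto $R=K[t^{a_1},\dots,t^{a_n}]$. An integer $f\notin H$ is a \emph{pseudo-Frobenius number} if $f+a_i\in H$ for all $i$. These numbers form a finite set $\PF(H)$, which records the degrees of the generators of the canonical module of $R$. Cuong, Kien, Matsuoka and Truong proposed the following answer (see \cite[Conjecture 1.1]{KMO} and \cite[Conjecture 1.1]{MT}). Here $I_2$ denotes the ideal of $2\times2$ minors.

\begin{conjecture}\label{conj}
For $n\ge3$, the following conditions are equivalent:
\begin{enumerate}
\item $I_H=I_2(M)$ for a homogeneous $2\times n$ matrix $M$ with entries in $(x_1,\dots,x_n)$;
\item after renumbering the generators, there are positive integers $l_i$ and $m_i$ such that
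\[
I_H=I_2\begin{bmatrix}x_2^{m_2}&x_3^{m_3}&\cdots&x_n^{m_n}&x_1^{m_1}\\ x_1^{l_1}&x_2^{l_2}&\cdots&x_{n-1}^{l_{n-1}}&x_n^{l_n}\end{bmatrix};
\]
\item $\PF(H)=\{h+\alpha,h+2\alpha,\dots,h+(n-1)\alpha\}$ for some $h\ge0$ and $\alpha>0$.
\end{enumerate}
\end{conjecture}

The passage from a determinantal presentation to (3) is given by the Eagon-Northcott complex, so the problem is to deduce (2) from (3). For $n=3$, this is contained in Herzog's theorem. Goto, Kien, Matsuoka and Truong \cite{GKMT} treated the almost symmetric case. Later, Kien and Matsuoka \cite{KM} treated semigroups of maximal embedding dimension, and Kien, Matsuoka and Ozaki \cite{KMO} stretched semigroup rings. Recently, Murai and Takahashi \cite{MT} reduced the conjecture to a problem about factorizations of the maximal elements of an Ap\'ery set, and obtained from this a partial result for $n=4$.

Our goal is to settle the case $n=4$ without any additional hypothesis. We do not even need to assume that the progression has the expected length.

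\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Suppose that $n=4$ and that $\PF(H)$ is an arithmetic progression with $r\ge3$ terms. Then
\begin{enumerate}
\item $r=3$;
\item after renumbering the generators, there are positive integers $l_i$ and $m_i$ such that $I_H=I_2(M)$, where
\begin{equation}\label{eq:matrix}
M=\begin{bmatrix}x_2^{m_2}&x_3^{m_3}&x_4^{m_4}&x_1^{m_1}\\ x_1^{l_1}&x_2^{l_2}&x_3^{l_3}&x_4^{l_4}\end{bmatrix}.
\end{equation}
\end{enumerate}
In particular, Conjecture \ref{conj} holds in embedding dimension four.
\end{theorem}

Instead of analyzing the equations of $R$, we study the relations of the rank one Cohen-Macaulay module $R+Rt^\alpha$, where $\alpha$ is the difference of the progression. We show that a minimal relation involving $x_i$ on one side and $x_j$ on the other is dual to a relation which involves neither. For $n=4$ only two variables remain, so this produces relations between pure powers. They turn out to form an oriented cycle, and they are the columns of $M$.

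\begin{remark}
The duality holds for every $n$, but we do not settle Conjecture \ref{conj} for $n\ge5$.
\end{remark}

If $\PF(H)$ is a progression with $r\ge2$ terms and difference $\alpha$, then $\alpha\notin H$ and $H$ satisfies the following \emph{gap condition}:
\begin{equation}\label{eq:gap}\tag{G$_r$}
\text{if } x,\,x+k\alpha\in H \text{ and } 0\le k\le r, \text{ then } x+i\alpha\in H \text{ for } 0\le i\le k.
\end{equation}
In view of Theorem \ref{thm:intro}~(1), one could hope that this condition already bounds $r$ in terms of $n$. Our second result shows that it does not.

\begin{theorem}[Theorem \ref{thm:gaps}]
There is a constant $C$ such that, for every $r$, some numerical semigroup $H$ with at most $C$ generators satisfies \eqref{eq:gap} for some positive integer $\alpha\notin H$.
\end{theorem}

\section{Steps in numerical semigroups and their duals}\label{s:steps}

In this section, the embedding dimension $n$ is arbitrary. We assume that
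\[
\PF(H)=\{f_1,\dots,f_r\},\qquad f_k=h+k\alpha,
\]
where $h\in\ZZ$, $\alpha>0$ and $r\ge3$. We establish the gap condition and the duality mentioned in the introduction.

\subsection{The gap condition}

The book \cite{RG} contains all we need about numerical semigroups. The set $\ZZ\smallsetminus H$ is bounded above, and its maximal elements for the order given by $y-x\in H$ are the pseudo-Frobenius numbers. Thus an integer $x$ lies outside $H$ if and only if $f-x\in H$ for some $f\in\PF(H)$. In our situation, this reads
\begin{equation}\label{eq:dual}
x\in H\iff f_k-x\notin H\ \text{ for all } 1\le k\le r.
\end{equation}

\begin{lemma}\label{lem:gap}
\begin{enumerate}
\item Neither $\alpha$ nor $2\alpha$ belongs to $H$.
\item The condition \eqref{eq:gap} holds.
\item Let $x\in H$. If $x+\alpha\notin H$, then $x+s\alpha\notin H$ for $1\le s\le r$. If $x-\alpha\notin H$, then $x-s\alpha\notin H$ for $1\le s\le r$.
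\end{enumerate}
\end{lemma}

\begin{proof}
(1) This holds because $f_1\in\PF(H)$, while $f_1+\alpha$ and $f_1+2\alpha$ are not in $H$.

(2) Suppose that $y=x+i\alpha\notin H$ with $0<i<k$. By \eqref{eq:dual}, $f_j-y\in H$ for some $j$. Applying \eqref{eq:dual} to $f_j-y$, we see that none of the $r$ integers $y+(1-j)\alpha,\dots,y+(r-j)\alpha$ is in $H$. This progression contains $y$ and has more than $k-1$ terms, so it contains $x$ or $x+k\alpha$. This is a contradiction.

(3) This follows from (2).
\end{proof}

\subsection{Steps}

For $x\in H$, we put
\[
\supp x=\{i\mid x-a_i\in H\}.
\]
This is the set of generators occurring in at least one factorization of $x$. It is empty only for $x=0$, and $\supp x\subset\supp(x+y)$ holds for all $x,y\in H$.

\begin{definition}
A \emph{step} is an element $x\in H$ such that $x+\alpha\in H$. It is \emph{minimal} if $x-a_i$ is not a step for any $i$. A step $x$ \emph{avoids} an index $i$ if $i\notin\supp x\cup\supp(x+\alpha)$.
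\end{definition}

Steps exist because $\NN\smallsetminus H$ is finite. A step $x$ gives the relation $t^x\cdot t^\alpha=t^{x+\alpha}\cdot1$ between the generators of $R+Rt^\alpha$.

\begin{lemma}\label{lem:steps}
\begin{enumerate}
\item If $u$ is a minimal step, then $\supp u$ and $\supp(u+\alpha)$ are non-empty and disjoint.
\item Every step $x$ can be written as $x=u+y$, where $u$ is a minimal step and $y\in H$. Then $u$ avoids every index which $x$ avoids.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $u\ne0$ because $\alpha\notin H$. If $i$ were in both supports, then $u-a_i$ would be a step. This proves (1). For (2), subtract generators from $x$ as long as the result is a step.
\end{proof}

\subsection{Duality}

The next lemma is our only source of steps avoiding prescribed indices.

\begin{lemma}\label{lem:window}
Let $g$ be an integer such that $g+s\alpha\notin H$ for $-1\le s\le r-1$. Then $f_1-g$ is a step. It avoids every index $i$ such that $g+a_i\in H$ or $g+\alpha+a_i\in H$.
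\end{lemma}

\begin{proof}
Put $w=f_1-g$. For $1\le k\le r$, the integers
\[
f_k-w=g+(k-1)\alpha\quad\text{and}\quad f_k-(w+\alpha)=g+(k-2)\alpha
\]
are not in $H$. So $w$ and $w+\alpha$ are in $H$ by \eqref{eq:dual}. Suppose that $g+s\alpha+a_i\in H$ with $s\in\{0,1\}$. We have $s+2\le r$ and
\[
g+s\alpha+a_i=f_{s+1}-(w-a_i)=f_{s+2}-(w+\alpha-a_i).
\]
By \eqref{eq:dual} again, neither $w-a_i$ nor $w+\alpha-a_i$ is in $H$.
\end{proof}

\begin{proposition}\label{pro:dual}
Let $u$ be a minimal step, $i\in\supp u$ and $j\in\supp(u+\alpha)$. Then $f_1-u+a_i+a_j$ is a step which avoids $i$ and $j$.
\end{proposition}

\begin{proof}
Put $g=u-a_i-a_j$. By Lemma \ref{lem:steps}~(1), we have
\[
g+a_j\in H,\quad g+a_j+\alpha\notin H,\quad g+a_i+\alpha\in H,\quad g+a_i\notin H.
\]
Lemma \ref{lem:gap}~(3) gives $g+a_j+s\alpha\notin H$ for $1\le s\le r$, and $g+a_i+s\alpha\notin H$ for $1-r\le s\le0$. Hence $g+s\alpha\notin H$ for $1-r\le s\le r$, and Lemma \ref{lem:window} applies.
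\end{proof}

\begin{example}\label{ex}
Let $H=\langle7,8,9,10\rangle$. Then $\PF(H)=\{11,12,13\}$, so $h=10$ and $\alpha=1$. The minimal steps are $7$, $8$, $9$ and $20$. For $u=7$, $i=1$ and $j=2$, Proposition \ref{pro:dual} gives the step $19$. Indeed, the only factorizations of $19$ and $20$ are $9+10$ and $10+10$.
\end{example}

\section{Determinantal presentations in embedding dimension four}\label{s:four}

In this section, we keep the assumptions of Section \ref{s:steps} and suppose moreover that $n=4$. We prove the following theorem.

\begin{theorem}\label{thm:main}
We have $r=3$. After renumbering the generators, $I_H=I_2(M)$ holds for a matrix $M$ of the form \eqref{eq:matrix}.
\end{theorem}

The proof has three parts. We first find the columns of $M$ as the arrows of a quiver. Then we compute $h$ from these arrows. Finally, we compare the socles of two Artinian algebras.

\subsection{The quiver of minimal steps}

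\begin{definition}
The quiver $Q_H$ has vertices $1,2,3,4$, and has one arrow $i\to j$ for each minimal step $u$ such that $\supp u=\{i\}$ and $\supp(u+\alpha)=\{j\}$. A pair $\{i,j\}$ is \emph{joined} if there is an arrow $i\to j$ or $j\to i$.
\end{definition}

By Lemma \ref{lem:steps}~(1), $Q_H$ has no loops.

\begin{lemma}\label{lem:quiver}
\begin{enumerate}
\item Each vertex is the source of at most one arrow and the target of at most one arrow.
\item If some step avoids two distinct indices $i$ and $j$, then the complement of $\{i,j\}$ is joined.
\item If $u$ is a minimal step, $i\in\supp u$ and $j\in\supp(u+\alpha)$, then both $\{i,j\}$ and its complement are joined.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If two arrows have the same source $i$, or the same target $i$, then the corresponding minimal steps differ by a multiple of $a_i$. By minimality, they are equal.

(2) By Lemma \ref{lem:steps}, some minimal step $u$ avoids $i$ and $j$. Then $\supp u$ and $\supp(u+\alpha)$ are disjoint non-empty subsets of a set with two elements, so $u$ is an arrow.

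(3) The complement of $\{i,j\}$ is joined by Proposition \ref{pro:dual} and (2). Applying the same argument to an arrow which joins it, we see that $\{i,j\}$ is joined.
\end{proof}

The main point is that $Q_H$ is connected.

\begin{proposition}\label{pro:cycle}
The quiver $Q_H$ is an oriented cycle of length $4$.
\end{proposition}

\begin{proof}
Since minimal steps exist, Lemma \ref{lem:quiver}~(3) allows us to suppose that $\{1,2\}$ and $\{3,4\}$ are joined. It is enough to find a third joined pair. Indeed, its complement is then joined too, and the four pairs form a square. By Lemma \ref{lem:quiver}~(1), this square is cyclically oriented and there are no other arrows.

Assume that no other pair is joined. By Lemma \ref{lem:quiver}~(3), for every minimal step $u$, the set $\supp u\cup\supp(u+\alpha)$ is $\{1,2\}$ or $\{3,4\}$. Put
\[
H_0=\NN a_1+\NN a_2\quad\text{and}\quad A=\{x\in H\mid \supp x\subset\{1,2\}\}\subset H_0.
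\]
We claim that
\begin{equation}\label{eq:stay}
\text{if } x\in A,\ \eta\in\{1,-1\} \text{ and } x+\eta\alpha\in H, \text{ then } x+\eta\alpha\in H_0.
\end{equation}
If $\eta=1$, write $x=u+y$ with $u$ a minimal step and $y\in H$. Then $u,y\in A$, hence $u+\alpha\in A$ by our assumption, and $x+\alpha\in H_0$. If $\eta=-1$, write $x-\alpha=u+y$ in the same way. Then $u+\alpha,y\in A$, hence $u\in A$, and $x-\alpha\in H_0$.

For $x\in H_0$, let $\tau(x)$ be the smallest element of $x+\NN\alpha$ which is not in $H_0$, with $\tau(x)=\infty$ if there is none. Let us show that $\tau$ takes a finite value on $H_0\smallsetminus A$. Put $d=\gcd(a_1,a_2)$ and $F_0=a_1a_2/d-a_1-a_2$. As numerical semigroups with two generators are symmetric, exactly one of $x$ and $F_0-x$ is in $H_0$ for each $x\in d\ZZ$. Now $\alpha\in d\ZZ$ because $\{1,2\}$ is joined, and $\pm\alpha\notin H_0$. Therefore
\[
F_0-\alpha\in H_0,\qquad F_0\notin H_0,\qquad F_0+\alpha\in H_0.
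\]
By \eqref{eq:gap}, $F_0\in H$. So $F_0-\alpha\notin A$ by \eqref{eq:stay}, and $\tau(F_0-\alpha)=F_0$ is finite.

Choose $x\in H_0\smallsetminus A$ with $\tau(x)$ minimal. There are $i\in\{1,2\}$ and $j\in\{3,4\}$ such that
\[
x':=x-a_i\in H_0\quad\text{and}\quad x-a_j\in H.
\]
The integer $\tau(x)-a_i$ lies in $x'+\NN\alpha$ and not in $H_0$, so $\tau(x')<\tau(x)$. Let $X$ be the maximal progression with difference $\alpha$ which is contained in $H_0$ and contains $x'$. The function $\tau$ is constant on $X$. By the choice of $x$, we get $X\subset A$.

Put $g=x'-a_j$, and suppose that $g+s\alpha\in H$ for some $s$ with $|s|\le r$. Then $x'+s\alpha\in H$, so all terms of the progression from $x'$ to $x'+s\alpha$ are in $H$ by \eqref{eq:gap}. Using \eqref{eq:stay} and $X\subset A$, we see one term after another that they all belong to $X$. Thus $x'+s\alpha\in A$, whereas $j\in\supp(x'+s\alpha)$. This shows that $g+s\alpha\notin H$ for $|s|\le r$.

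Finally, $g+a_i=x-a_j$ and $g+a_j=x'$ are in $H$. By Lemma \ref{lem:window}, there is a step avoiding $i$ and $j$. By Lemma \ref{lem:quiver}~(2), the complement of $\{i,j\}$ is joined. It is neither $\{1,2\}$ nor $\{3,4\}$, which contradicts our assumption.
\end{proof}

From now on, we read indices modulo $4$ and number the generators so that the arrows of $Q_H$ are $i\to i+1$. Thus there are positive integers $l_i$ and $m_i$ such that
\begin{equation}\label{eq:arrows}
l_ia_i+\alpha=m_{i+1}a_{i+1}\quad\text{and}\quad\supp(l_ia_i)=\supp(m_ia_i)=\{i\}
\end{equation}
for all $i$. We define $M$ by \eqref{eq:matrix} with these exponents.

\subsection{Computation of the pseudo-Frobenius numbers}

We now apply the duality to each of the four arrows.

\begin{proposition}\label{pro:h}
We have $h=\sum_{i=1}^4(l_i-1)a_i$.
\end{proposition}

\begin{proof}
Put $\varepsilon=\sum_i(l_i-1)a_i-h$. By Proposition \ref{pro:dual} for the arrow $1\to2$,
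\[
w=f_1-(l_1-1)a_1+a_2
\]
is a step avoiding $1$ and $2$. Write $w=u+y$ with $u$ a minimal step and $y\in H$. Then $u$ is an arrow between $3$ and $4$, so $u=l_3a_3$. Moreover, $y=pa_3+qa_4$ with $p,q\in\NN$. Hence
\[
w=(l_3+p)a_3+qa_4\quad\text{and}\quad w+\alpha=pa_3+(m_4+q)a_4.
\]
If $q\ge l_4$, then adding $\alpha=m_1a_1-l_4a_4$ to the first expression shows that $1\in\supp(w+\alpha)$. If $p\ge m_3$, then subtracting $\alpha=m_3a_3-l_2a_2$ from the second shows that $2\in\supp w$. Therefore $q<l_4$ and $p<m_3$. On the other hand,
\begin{align*}
\varepsilon&=\sum_i(l_i-1)a_i+(m_3a_3-l_2a_2)-f_1\\
&=(l_3+m_3-1)a_3+(l_4-1)a_4-w\\
&=(m_3-1-p)a_3+(l_4-1-q)a_4.
\end{align*}
The same computation applies to the other arrows. So, for every $i$, we can write
\begin{equation}\label{eq:eps}
\varepsilon=b_ia_i+c_{i+1}a_{i+1}\quad\text{with}\quad 0\le b_i<m_i,\quad 0\le c_{i+1}<l_{i+1}.
\end{equation}
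By \eqref{eq:arrows}, the supports of $b_ia_i$ and $c_ia_i$ are contained in $\{i\}$.

Comparing \eqref{eq:eps} for $i-1$ and $i$, we get
\[
b_{i-1}a_{i-1}+c_ia_i=b_ia_i+c_{i+1}a_{i+1}.
\]
If $c_i>b_i$, then $i\in\supp(c_{i+1}a_{i+1})$, which is impossible. Hence $b_{i-1}a_{i-1}=(b_i-c_i)a_i+c_{i+1}a_{i+1}$ has non-negative coefficients on the right, and this forces $c_{i+1}=0$. As $i$ is arbitrary, $\varepsilon=b_1a_1=b_2a_2$. The support of this element is contained in both $\{1\}$ and $\{2\}$, so $\varepsilon=0$.
\end{proof}

\begin{example}
In Example \ref{ex}, we have $(l_1,l_2,l_3,l_4)=(1,1,1,2)$ and $(m_1,m_2,m_3,m_4)=(3,1,1,1)$. Proposition \ref{pro:h} gives $h=a_4=10$, as expected.
\end{example}

\subsection{Proof of Theorem \ref{thm:main}}

It remains to pass from these numerical identities to the ideal $I_H$. A general criterion of this kind is due to Murai and Takahashi \cite{MT}. We give a direct argument for our case, based on the following classical result.

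\begin{theorem}[{\cite{EN}, see also \cite[Theorem A2.10]{Ei}}]\label{thm:EN}
Let $\varphi:F\to G$ be a map of free modules of ranks $4$ and $2$ over a Noetherian ring $T$. If $I_2(\varphi)$ has grade $3$, then $T/I_2(\varphi)$ has a free resolution
\[
0\to \textstyle\bigwedge^4F\otimes(\operatorname{Sym}^2G)^*\otimes\bigwedge^2G^*\to\bigwedge^3F\otimes G^*\otimes\bigwedge^2G^*\to\bigwedge^2F\otimes\bigwedge^2G^*\to T,
\]
in which the entries of the differentials lie in the ideal generated by the entries of $\varphi$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{pro:h} and \eqref{eq:arrows},
\[
h+4\alpha=\sum_i(m_i-1)a_i\in H.
\]
So $h+4\alpha$ is not a pseudo-Frobenius number, and $r=3$.

Put $I=I_2(M)$. By \eqref{eq:arrows}, $I\subset I_H$, so there is a graded surjection
\[
\pi:B=S/(I+(x_1))\longrightarrow R/(t^{a_1}).
\]
Modulo $x_1$, the minors of $M$ include
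\[
x_2^{l_2+m_2},\qquad x_4^{l_4+m_4},\qquad x_3^{l_3+m_3}-x_2^{l_2}x_4^{m_4}.
\]
Thus $B$ is Artinian, and Theorem \ref{thm:EN} applies over $T=K[x_2,x_3,x_4]$, with $F=\bigoplus_iT(-l_ia_i)$ and $G=T(\alpha)\oplus T$. It gives a minimal graded free resolution of $B$, whose last term has three generators, of degrees $\sum_il_ia_i+k\alpha$ for $k=1,2,3$. Consequently, $\soc B$ has dimension $3$, with one basis vector in each of the degrees
\[
\sum_il_ia_i+k\alpha-(a_2+a_3+a_4)=f_k+a_1\qquad(k=1,2,3).
\]
Here we used Proposition \ref{pro:h}.

Let $b\in B$ be non-zero and homogeneous of degree $f_k+a_1$. Its product with some monomial is a non-zero element of $\soc B$, of degree $f_j+a_1$ for some $j$. The degree $(j-k)\alpha$ of this monomial lies in $H$, so $j=k$ by Lemma \ref{lem:gap}~(1). Hence $b\in\soc B$, and the component of $B$ of degree $f_k+a_1$ has dimension $1$.

Since $f_k+a_1\in H$ and $f_k\notin H$, the ring $R/(t^{a_1})$ is non-zero in degree $f_k+a_1$. So $\pi$ is bijective in these three degrees. It follows that $\pi$ is injective on $\soc B$, and therefore that $\pi$ is an isomorphism.

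We have shown that $I_H\subset I+(x_1)$. As $I_H$ is prime and does not contain $x_1$, we deduce that $I_H=I+x_1I_H$. The graded Nakayama lemma gives $I_H=I$.
\end{proof}

As $I_H$ has grade $3$, Theorem \ref{thm:EN} also applies over $S$ and gives the following consequence.

\begin{corollary}
If $H$ has embedding dimension $4$ and $\PF(H)$ is an arithmetic progression with at least three terms, then the Betti numbers of $R$ over $S$ are $1,6,8,3$.
\end{corollary}

\section{Long gaps in bounded embedding dimension}\label{s:gaps}

In this section, we drop the assumption on $\PF(H)$ and consider the gap condition by itself. We prove the following theorem.

\begin{theorem}\label{thm:gaps}
There is a constant $C$ with the following property. For every $r$, there exist a numerical semigroup $H$ with at most $C$ generators and a positive integer $\alpha\notin H$ which satisfy \eqref{eq:gap}.
\end{theorem}

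The semigroups will be images of one fixed affine semigroup in $\ZZ^5$. It is built from a polytope whose lattice translates cover $\RR^3$, while those of its central symmetral do not.

\subsection{A lattice covering}

For $v\in\{1,-1\}^2$, define $c_v$ by
\[
c_{(1,1)}=0,\qquad c_{(-1,-1)}=1,\qquad c_{(1,-1)}=\tfrac12,\qquad c_{(-1,1)}=-\tfrac12.
\]
Then $|c_v|\le1$ and $c_v-c_{-v}=\pm1$. If $v$ and $v'$ differ in exactly one coordinate, then $c_v-c_{v'}\in\frac12+\ZZ$.

\begin{definition}
The polytope $P\subset\RR^2\times\RR$ is the convex hull of the four points $(v/2,c_v)$ and the eight points $(\pm\frac12,0,\pm100)$ and $(0,\pm\frac12,\pm100)$.
\end{definition}

It is rational and contains $0$ in its interior. We put
\[
\lambda=1.002,\qquad \nu=0.5011,\qquad\theta=(\tfrac12,\tfrac12,0).
\]
Note that $\lambda<2\nu$.

\begin{lemma}\label{lem:cover}
\begin{enumerate}
\item $\lambda P+\ZZ^3=\RR^3$.
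\item $\nu P-\nu P$ does not meet $\theta+\ZZ^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y\in\RR^2$ satisfy $|y_1|,|y_2|\le\lambda/2$. Put $s=|y_1|+|y_2|$, and choose $v$ with $v\cdot y=s$. If $s\le\lambda/2$, the fibre of $\lambda P$ over $y$ contains $[-100,100]$. If $s\ge\lambda/2$, then
\[
y=(2s-\lambda)\,\tfrac v2+(\lambda-2|y_2|)\,(\tfrac{v_1}2,0)+(\lambda-2|y_1|)\,(0,\tfrac{v_2}2),
\]
where the coefficients are non-negative with sum $\lambda$. So the fibre contains the closed interval with centre $(2s-\lambda)c_v$ and radius $200(\lambda-s)$.

We have to cover $\{y\}\times\RR$ when $|y_1|,|y_2|\le\frac12$. If $s\le0.9995$, the fibre over $y$ has length at least $1$ and we are done. Suppose that $s>0.9995$ and, say, $|y_1|\ge|y_2|$. Put $y'=y-(v_1,0)$ and $v'=(-v_1,v_2)$. Then $|y_1'|=1-|y_1|<\lambda/2$, and $s'=|y_1'|+|y_2'|=v'\cdot y'$ satisfies $s\le s'\le1$. The two intervals over $y$ and $y'$ have radius at least $0.4$, and their centres are within $0.003$ of $c_v$ and $c_{v'}$ respectively. Since $c_v-c_{v'}\in\frac12+\ZZ$, they cover $\RR/\ZZ$ together.

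(2) For every $v$ and every $(y,z)\in P$, we have
\begin{equation}\label{eq:corner}
|z-c_v|\le202\,(1-v\cdot y),
\end{equation}
as one checks on the twelve points defining $P$. Suppose that $\nu(y-y',z-z')\in\theta+\ZZ^3$ for some $(y,z),(y',z')\in P$. The coordinates of $y-y'$ lie in $[-1,1]$, so $\nu(y-y')=v/2$ for some $v$. Applying \eqref{eq:corner} to $(y,z)$ with $v$ and to $(y',z')$ with $-v$, we get
\[
|z-z'-(c_v-c_{-v})|\le202\,(2-1/\nu)<0.9.
\]
Thus $0.1<|z-z'|<1.9$, and $\nu(z-z')$ is not an integer. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gaps}}

Fix rational numbers $\mu$ and $\kappa$ with $\lambda<\mu<2\kappa<2\nu$. Consider the rational cone
\[
\cc=\{(t,p,o)\in\RR\times\RR^3\times\RR\mid p\in tP,\ 0\le o\le t\}.
\]
The monoid $\cc\cap\ZZ^5$ generates the group $\ZZ^5$ and is finitely generated by Gordan's lemma. Let $C$ be its number of generators. Put $e=(0,0,1)\in\ZZ\times\ZZ^3\times\ZZ$, and let
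\[
\Lambda=\{(0,q+j\theta,j\kappa)\mid q\in\ZZ^3,\ j\in\ZZ\}.
\]
This is a lattice of rank $4$ spanning the hyperplane $t=0$. Fix a basis of $\Lambda$ and a positive integer $N_0$ with $N_0\Lambda\subset\ZZ^5$.

\begin{lemma}\label{lem:perturb}
For each positive multiple $N$ of $N_0$, there is a direct summand $\Lambda_N$ of $\ZZ^5$ of rank $4$, with a basis whose difference from the basis of $N\Lambda$ does not depend on $N$.
\end{lemma}

\begin{proof}
By the Smith normal form, the $4\times5$ matrix whose rows are the basis of $N_0\Lambda$ can be written as $U\,[D\ \ 0]\,V$, with $U\in\GL_4(\ZZ)$, $V\in\GL_5(\ZZ)$ and $D$ diagonal. For $N=mN_0$, take the rows of $U\,([mD\ \ 0]+[0\ \ \mathrm{Id}_4])\,V$. The last four columns of the middle factor form a unitriangular matrix, so these rows are a basis of a direct summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gaps}]
We fix $r$ and let $N$ be large. The implied constants below may depend on $r$, but not on $N$.

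Let $\delta:\ZZ^5\to\ZZ$ be a surjection with kernel $\Lambda_N$. As $N$ grows, the hyperplane spanned by $\Lambda_N$ tends to $t=0$. So we can choose the sign of $\delta$ such that $d=\delta(1,0,0)>0$, and then $\delta/d$ tends to the coordinate $t$. For large $N$, we get $\delta\ge dt/2$ on $\cc$ and $|\delta(e)|<d/2$. Therefore $H=\delta(\cc\cap\ZZ^5)$ is a numerical semigroup with at most $C$ generators, whose non-zero elements are at least $d/2$. The length of the shortest non-zero vector of $\Lambda_N$ tends to infinity, so $\delta(e)\ne0$. Thus $\alpha=|\delta(e)|$ is positive and not in $H$.

Let $\xi=(t,p,o)$ and $\xi'=(t',p',o')$ be points of $\cc\cap\ZZ^5$ with $\delta(\xi')=\delta(\xi+ke)$ and $|k|\le r$. We have to show that $\delta(\xi+ie)\in H$ for all $i$ between $0$ and $k$. Exchanging $\xi$ and $\xi'$ if necessary, we suppose that $t\ge t'$.

First, suppose that $t\ge\mu N$. We can choose $j\in\{-1,0,1\}$ such that
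\[
N/10\le o-j\kappa N\le t-N/10.
\]
Write $p=tp_0$ with $p_0\in P$. By Lemma \ref{lem:cover}~(1), there is $q\in\ZZ^3$ with $\mu p_0-j\theta-q\in\lambda P$, and $q=O(1)$. Then
\[
p-N(q+j\theta)\in(t-\mu N)P+\lambda NP=(t-(\mu-\lambda)N)P.
\]
So the distance from $\xi-N(0,q+j\theta,j\kappa)$ to the complement of $\cc$ is at least a fixed positive multiple of $N$. There is $\eta\in\Lambda_N$ with $\eta=N(0,q+j\theta,j\kappa)+O(1)$. For large $N$, we get $\xi+ie-\eta\in\cc$ whenever $|i|\le r$, and hence $\delta(\xi+ie)\in H$.

Next, suppose that $t<\mu N$. By varying the last coordinates of $\xi$ and $\xi'$, we see that $\delta(\xi+ie)\in H$ for all integers $i$ in the two intervals
\[
[-o,\ t-o]\ni0\quad\text{and}\quad[k-o',\ k+t'-o']\ni k.
\]
It is enough to show that these intervals meet, which is the case if
\begin{equation}\label{eq:overlap}
|o'-o-k|\le t'.
\end{equation}
The vector $\eta=\xi'-\xi-ke\in\Lambda_N$ has length $O(N)$, so its coordinates in the basis of $\Lambda_N$ are bounded. Let $q\in\ZZ^3$ and $j\in\ZZ$ describe the vector of $\Lambda$ with the same coordinates. Then
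\[
t'-t=O(1),\qquad p'-p=N(q+j\theta)+O(1),\qquad o'-o-k=j\kappa N+O(1).
\]
Since $|o'-o|<\mu N$ and $\mu<2\kappa$, we have $|j|\le1$ for large $N$. There are three possibilities.
\begin{itemize}
\item If $j=0$ and $q=0$, then $\eta=0$ and \eqref{eq:overlap} is clear.
\item If $j=0$ and $q\ne0$, then $p'-p$ has length at least $N-O(1)$. So $t'$ is at least a fixed positive multiple of $N$, while $o'-o-k=O(1)$.
\item If $j=\pm1$, then $t>(\kappa+\nu)N/2$. Indeed, otherwise $q+j\theta\in\nu P-\nu P$ would hold for large $N$, because $0$ is an interior point of $P$. As $q+j\theta\in\theta+\ZZ^3$, this contradicts Lemma \ref{lem:cover}~(2). Hence $t'\ge(\kappa+\nu)N/2-O(1)$, while $|o'-o-k|=\kappa N+O(1)$.
\end{itemize}
In all cases, \eqref{eq:overlap} holds for large $N$. Therefore $H$ satisfies \eqref{eq:gap}.
\end{proof}

\end{document}
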